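\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introFixed}{Theorem \ref{thmFixedPoint}}
\newtheorem*{introRep}{Theorem \ref{thmRepresentation}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\newcommand{\statementFixed}{If $X$ is a finite contractible $A_5$-complex of dimension at most $2$, then $X^{A_5}\neq\varnothing$.}
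\newcommand{\statementRep}{If $X$ is a finite acyclic $A_5$-complex of dimension at most $2$ and $X^{A_5}=\varnothing$, then some homomorphism $\pi_1(X)\to\SO(3)$ is nontrivial.}

\title[$A_5$ on contractible $2$-complexes]{A short proof of the fixed point theorem for $A_5$ on contractible $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sadofschi Costa's theorem that $A_5$ cannot act without fixed points on a finite contractible $2$-complex.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite group acting on a tree fixes a point \cite{Serre}. For contractible complexes of dimension $3$ this is false, by a construction of Floyd and Richardson \cite{FR}. Their starting point is an action of $A_5$ without fixed points on the $2$-skeleton of the Poincar\'e sphere, which is acyclic but not simply connected. Casacuberta and Dicks \cite{CD} conjectured that a finite group always fixes a point of a contractible $2$-complex, and Aschbacher and Segev \cite{AS} asked the same for finite complexes. Solvable groups were treated in \cite{CD,Segev}, and Oliver and Segev \cite{OS} determined which finite groups can act on an acyclic $2$-complex without fixing a point. The first such group is $A_5$, for which Sadofschi Costa \cite{SC20} proved the following.

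\begin{introFixed}
\statementFixed
\end{introFixed}

This was later extended to all finite groups by Sadofschi Costa \cite{SC21} and by Piterman and Sadofschi Costa \cite{PSC}. Here we consider only $A_5$, and give a simpler proof of the theorem. It also yields the stronger form obtained in \cite{SC20}.

\begin{introRep}
\statementRep
\end{introRep}

The proofs in \cite{SC20,SC21} first use the results of Oliver and Segev to replace $X$ by a complex of a standard form. They then use a theorem of Brown \cite{Brown84} to present an extension of $A_5$ by the fundamental group, and evaluate the relators on a family of representations. Finally they study the degree of the resulting map: it is shown to be even in \cite{SC20}, where the family is given by explicit matrices, and zero in \cite{SC21}, where the family is a quotient of a product of centralizers in a unitary group.

We keep the basic plan of those papers, which is to show that an obvious solution of a system of equations is nondegenerate and therefore cannot be the only one. We also take from them the use of centralizers of stabilizers as parameters, and from \cite{SC21} the use of a representation that stays irreducible on a vertex stabilizer. Degree arguments for equations in compact Lie groups go back to Gerstenhaber and Rothaus \cite{GR}, and the one in \cite{SC20} was inspired by Howie \cite{Howie}.

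There are two differences. First, we write the equations on $X$ itself, with one unknown rotation for each edge and one equation for each vertex and each $2$-cell. No standard form, presentation or quotient manifold is needed, and nondegeneracy comes directly from $H^1(X;\R^3)=0$. Second, we do not compute the degree from the equations. They define a map
\[
\SO(3)^{k}\times (S^1)^{m+3}\longrightarrow \SO(3)^{k+1}\times (S^1)^{m},
\]
and \emph{no} map between these two manifolds has degree $\pm1$, because the target has more torsion in its first homology group. Apart from textbook facts on homology, degree and characters, the only result we use is Smith's theorem.

In Section~\ref{secCells} we count the cells of $X$. In Section~\ref{secRotations} we define the map above and establish its two properties. Both theorems are proved in Section~\ref{secProof}.

\section{Counting cells}\label{secCells}

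As in \cite{OS,SC20}, a \emph{$G$-complex} is a $G$-CW complex. Thus $G$ permutes the cells, the stabilizer $G_\sigma$ of a cell $\sigma$ fixes it pointwise, and each fixed point set $X^H$ is a subcomplex. A simplicial action has these properties after one barycentric subdivision. Homology has integer coefficients unless others are shown. Acyclic complexes are, in particular, nonempty and connected.

Smith's theorem states that if a group $H$ of prime order $p$ acts on a finite $\F_p$-acyclic $H$-complex $X$, then $X^H$ is $\F_p$-acyclic (see \cite[Chapter VII, \S10]{Brown82}). The following consequence is due to Casacuberta and Dicks \cite{CD} and to Segev \cite{Segev}.

\begin{lemma}\label{lemSolvable}
Let $H$ be a finite solvable group and let $X$ be a finite acyclic $H$-complex of dimension at most $2$. Then $X^H$ is acyclic.
\end{lemma}

\begin{proof}
Since $X^H=(X^L)^{H/L}$ for $L\triangleleft H$, by induction we may assume that $H$ has prime order $p$. By Smith's theorem $Y=X^H$ is nonempty and connected, and $H_1(Y)\otimes\F_p=0$. As $X$ is acyclic and has no $3$-cells, $H_2(Y)\cong H_3(X,Y)=0$ and $H_1(Y)\cong H_2(X,Y)$ is free abelian. Hence $H_1(Y)=0$.
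\end{proof}

For the rest of this section and the next, \emph{$G=A_5$ and $X$ is a finite acyclic $G$-complex of dimension at most $2$ with $X^G=\varnothing$}. By Lemma~\ref{lemSolvable}, $X^H$ is acyclic for every proper subgroup $H$ of $G$. Let $E$ be the set of edges of $X$, and let $\Sigma$ be the set of all its vertices and $2$-cells. The next count is a special case of those in \cite[\S2--3]{OS}.

\begin{lemma}\label{lemCount}
The set $\Sigma$ has exactly one more free orbit than $E$, and exactly three fewer orbits with nontrivial cyclic stabilizer.
\end{lemma}

\begin{proof}
Let $n(H)=\sum_{G_\sigma=H}(-1)^{\dim\sigma}$, the sum being over the cells with stabilizer exactly $H$. We have $n(G)=0$, and $\sum_{L\geq H}n(L)=\chi(X^H)=1$ for every proper subgroup $H$. These equations determine $n$ from the top down, as in the following list of the proper subgroups of $A_5$, in which $D_{2r}$ is dihedral of order $2r$.
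\[
\begin{array}{c|c|l|r}
H&\text{conjugates}&\text{subgroups $L$ with }H<L<G&n(H)\\ \hline
A_4&5&\text{none}&1\\
D_{10}&6&\text{none}&1\\
D_6&10&\text{none}&1\\
C_2^2&5&\text{one }A_4&0\\
C_5&6&\text{one }D_{10}&0\\
C_3&10&\text{two }A_4,\ \text{one }D_6&-2\\
C_2&15&\text{one }A_4,\ \text{two }D_{10},\ \text{two }D_6,\ \text{one }C_2^2&-4\\
1&1&\text{all of the above}&60
\end{array}
\]
The last entry is $1-(5+6+10-20-60)$. An orbit with stabilizer $H$ has $60/|H|$ cells. So the signed number of free orbits is $60/60=1$, and that of orbits with nontrivial cyclic stabilizer is $10\cdot(-2)/20+15\cdot(-4)/30=-3$.
\end{proof}

\section{Labelling cells with rotations}\label{secRotations}

Regard $G$ as the group of rotations of an icosahedron, so that $G\subset\SO(3)$. For $1\neq g\in G$, let $T_g\subset\SO(3)$ be the circle of rotations about the axis of $g$. For a cell $\sigma$ put
\[
K_\sigma=\bigcap_{1\neq g\in G_\sigma}T_g ,
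\]
where the empty intersection is $\SO(3)$. This group commutes with $G_\sigma$, and $K_{g\sigma}=gK_\sigma g^{-1}$. Each noncyclic subgroup of $G$ contains two distinct involutions, and these have distinct axes. Thus $K_\sigma$ is $\SO(3)$, a circle or the trivial group, according as $G_\sigma$ is trivial, nontrivial cyclic or noncyclic. We call a vertex \emph{rigid} if its stabilizer is noncyclic.

\begin{definition}
For a $G$-invariant set $\Omega$ of cells, let $\MM(\Omega)$ be the closed subgroup of $\SO(3)^\Omega$ formed by the functions $\alpha$ such that
\[
\alpha(\sigma)\in K_\sigma\quad\text{and}\quad\alpha(g\sigma)=g\,\alpha(\sigma)\,g^{-1}\qquad(\sigma\in\Omega,\ g\in G).
\]
We write $\one$ for its identity element.
\end{definition}

The values of $\alpha$ on a set of orbit representatives can be chosen freely in the groups $K_\sigma$, and they determine $\alpha$. By Lemma~\ref{lemCount} there are therefore $k,m\geq0$ with
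\begin{equation}\label{eqManifolds}
\MM(E)\cong\SO(3)^k\times(S^1)^{m+3},\qquad \MM(\Sigma)\cong\SO(3)^{k+1}\times(S^1)^m .
\end{equation}

Orient the edges of $X$ in a $G$-invariant way. For $\alpha\in\MM(E)$ and an edge path $p=e_1^{\varepsilon_1}\cdots e_r^{\varepsilon_r}$ put $\alpha(p)=\alpha(e_1)^{\varepsilon_1}\cdots\alpha(e_r)^{\varepsilon_r}$. Then $\alpha(gp)=g\,\alpha(p)\,g^{-1}$, and for $g\neq 1$
\begin{equation}\label{eqAxis}
\alpha(p)\in T_g\quad\text{whenever $p$ lies in $X^g$.}
\end{equation}

For one cell $\sigma$ in each orbit of $\Sigma$ we choose an edge path $p_\sigma$ in $X^{G_\sigma}$, possibly constant, as follows.
\begin{itemize}
\item If $\sigma$ is a $2$-cell, $p_\sigma$ is a closed edge path freely homotopic to the attaching map of $\sigma$ in the $1$-skeleton of $X^{G_\sigma}$.
\item If $\sigma$ is a vertex, $p_\sigma$ is a path from a rigid vertex to $\sigma$. Such a path exists: $G_\sigma$ lies in a maximal subgroup $L$, which is noncyclic, and the connected complex $X^{G_\sigma}$ contains $X^L\neq\varnothing$.
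\end{itemize}
Since $G_\sigma$ fixes $p_\sigma$, the rule $p_{g\sigma}=gp_\sigma$ extends this choice to all of $\Sigma$. By \eqref{eqAxis} we have $\alpha(p_\sigma)\in K_\sigma$, so we obtain a smooth map
\[
\Phi\colon\MM(E)\to\MM(\Sigma),\qquad\Phi(\alpha)(\sigma)=\alpha(p_\sigma),
\]
with $\Phi(\one)=\one$.

\begin{proposition}\label{propDifferential}
The differential of $\Phi$ at $\one$ is injective.
\end{proposition}

\begin{proof}
Identify the Lie algebra of $\SO(3)$ with $\R^3$, so that the adjoint action is the usual action. A tangent vector to $\MM(E)$ at $\one$ is then a cellular $1$-cochain $a\colon E\to\R^3$ with $a(ge)=g\,a(e)$. Its image under the differential is $\sigma\mapsto a(p_\sigma)$, where $a(p)$ is the signed sum of $a$ along $p$.

Suppose that $a(p_\sigma)=0$ for all $\sigma\in\Sigma$. The equations for the $2$-cells say that $a$ is a cocycle. Since $X$ is acyclic, $a=\delta b$ for a $0$-cochain $b$. Replacing $b$ by $v\mapsto\frac1{60}\sum_{g\in G}g^{-1}b(gv)$, we may assume that $b(gv)=g\,b(v)$. If $v$ is rigid, $b(v)$ lies on two distinct axes, so it is zero. For an arbitrary vertex $v$ we then have $b(v)=a(p_v)=0$. Hence $a=0$.
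\end{proof}

Fix a subgroup $A_4\leq G$ and a vertex $v_0\in X^{A_4}$. If $\Phi(\alpha)=\one$, the equations for the $2$-cells show that $p\mapsto\alpha(p)$ defines a homomorphism
\[
\rho_\alpha\colon\pi_1(X,v_0)\to\SO(3).
\]

\begin{proposition}\label{propUnique}
If $\Phi(\alpha)=\one$ and $\rho_\alpha$ is trivial, then $\alpha=\one$.
\end{proposition}

\begin{proof}
For a vertex $v$ let $u(v)=\alpha(p)$, where $p$ is an edge path from $v_0$ to $v$. This does not depend on $p$, because $\rho_\alpha$ is trivial. For any edge path $q$ from $v$ to $w$ we have $\alpha(q)=u(v)^{-1}u(w)$, so it suffices to prove that $u$ is identically $1$.

We begin with the orbit of $v_0$. For $g\in G$ put $\theta(g)=u(gv_0)\,g$. If $p$ goes from $v_0$ to $v$, then $gp$ goes from $gv_0$ to $gv$, and so
\begin{equation}\label{eqTheta}
u(gv)=u(gv_0)\,\alpha(gp)=\theta(g)\,u(v)\,g^{-1}.
\end{equation}
Taking $v=hv_0$ in \eqref{eqTheta} gives $\theta(gh)=\theta(g)\theta(h)$. Taking for $v$ a vertex fixed by $g$ gives $\theta(g)=u(v)\,g\,u(v)^{-1}$. Thus $\theta$ is a representation of $G$ with the same character as the inclusion $G\subset\SO(3)$, and there is $P\in\GL_3(\CC)$ such that $\theta(g)=PgP^{-1}$ for all $g$. Since $A_4$ fixes $v_0$, we have $\theta(g)=g$ for $g\in A_4$, so $P$ commutes with $A_4$. The action of $A_4$ on $\CC^3$ is irreducible, because its image is nonabelian and the irreducible degrees of $A_4$ are $1,1,1,3$. By Schur's lemma $P$ is scalar. Therefore $\theta(g)=g$, that is, $u(gv_0)=1$, for all $g\in G$.

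Next let $v$ be rigid and let $t\in G_v$ be an involution. As $t$ lies in a conjugate of $A_4$, it fixes some vertex $gv_0$. Joining $gv_0$ to $v$ in the connected complex $X^t$, we get $u(v)\in T_t$ from \eqref{eqAxis}. This holds for two involutions with distinct axes, so $u(v)=1$.

Finally, for an arbitrary vertex $v$ the path $p_v$ starts at a rigid vertex, so $u(v)=\alpha(p_v)=1$.
\end{proof}

\section{The fixed point theorem}\label{secProof}

It remains to find a second point in $\Phi^{-1}(\one)$. For this we only need to know the source and the target of $\Phi$. The argument rests on the classical fact that a map of degree one is split surjective on homology.

\begin{lemma}\label{lemDegree}
Let $M=\SO(3)^k\times(S^1)^{m+3}$ and $N=\SO(3)^{k+1}\times(S^1)^m$, with $k,m\geq0$. If a smooth map $f\colon M\to N$ has injective differential at $x$, then $f(y)=f(x)$ for some $y\neq x$.
\end{lemma}

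\begin{proof}
Both manifolds are closed, connected and orientable, of dimension $d=3k+m+3$. If there is no such $y$, then $f(x)$ is a regular value with a single preimage, so $f_*[M]=[N]$ for suitable orientations. By Poincar\'e duality we can define a homomorphism
\[
s\colon H_1(N)\to H_1(M),\qquad s\bigl([N]\frown\xi\bigr)=[M]\frown f^*\xi\qquad(\xi\in H^{d-1}(N)).
\]
Naturality of the cap product gives $f_*s=\mathrm{id}$. Hence $H_1(N)\cong(\Z/2)^{k+1}\oplus\Z^m$ embeds in $H_1(M)\cong(\Z/2)^k\oplus\Z^{m+3}$. This is impossible, as their torsion subgroups have orders $2^{k+1}$ and $2^k$.
\end{proof}

\begin{theorem}\label{thmRepresentation}
\statementRep
\end{theorem}

\begin{proof}
By \eqref{eqManifolds} and Proposition~\ref{propDifferential}, Lemma~\ref{lemDegree} applies to $\Phi$ at $\one$. It gives $\alpha\neq\one$ with $\Phi(\alpha)=\one$, and $\rho_\alpha$ is nontrivial by Proposition~\ref{propUnique}.
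\end{proof}

\begin{theorem}\label{thmFixedPoint}
\statementFixed
\end{theorem}

\begin{proof}
A contractible complex is acyclic and simply connected, so $X^{A_5}=\varnothing$ would contradict Theorem~\ref{thmRepresentation}.
\end{proof}

\begin{remark}
The second solution can be seen directly when $X$ is the barycentric subdivision of the $2$-skeleton of the Poincar\'e sphere. All vertices are then rigid, and there is one free orbit of triangles, whose sides represent the three orbits of edges and have stabilizers $C_3$, $C_2$, $C_2$. So $k=m=0$, and $\Phi\colon(S^1)^3\to\SO(3)$ is the map $(r_1,r_2,r_3)\mapsto r_1r_2r_3$, where the $r_i$ are rotations about three fixed axes. By Proposition~\ref{propDifferential} these axes are not coplanar. If $s_1,s_2,s_3$ are the reflections in the planes spanned by pairs of axes, suitably numbered, then $(s_1s_2,\,s_2s_3,\,s_3s_1)$ is a second point of $\Phi^{-1}(\one)$. This is the classical Rodrigues--Hamilton theorem on rotations about the vertices of a spherical triangle.
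\end{remark}

\end{document}
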